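\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[algo2e,ruled,vlined]{algorithm2e}

\DeclareMathOperator{\inv}{\sf Inv}
\DeclareMathOperator{\cl}{\sf cl}
\DeclareMathOperator{\mo}{\sf mo}
\DeclareMathOperator{\pf}{\sf pf}
\DeclareMathOperator{\rose}{\sf Ro}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rank}{rank}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{theorem}{\sffamily Theorem}
\newtheorem{proposition}[theorem]{\sffamily Proposition}
\newtheorem{definition}[theorem]{\sffamily Definition}
\newtheorem{remark}[theorem]{\sffamily Remark}

\title{Fast Algorithms and Sharp Lower Bounds for the Persistence of Conley-Morse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
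\maketitle

\begin{abstract}
Dey, Mrozek, and Slechta attach a barcode to a sequence of Conley-Morse graphs by computing zigzag persistence along every sequence of overlapping Morse sets. There can be exponentially many such sequences. We show that if the index pairs are \emph{nested}, which can always be arranged, then all of these barcodes are restrictions of a single family of \emph{threads}. For $n$ arbitrary multivector fields on a complex with $m$ simplices, we compute the threads in time $O(nm^\omega)$, where $\omega$ is an exponent of matrix multiplication. They include the recent Conley-Morse persistence barcode, and they give an extension of it that involves no choices. For arbitrary index pairs, we compute the union of all the barcodes over $\F_p$ in time $p^{\beta^2/4}$ times a polynomial, where $\beta$ is the largest rank of a Conley index. This problem is $\#\mathsf{P}$-hard even for the canonical index pairs, and the constant $1/4$ is optimal under the Strong Exponential Time Hypothesis.
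\end{abstract}

\section{Introduction}
\label{sec:intro}

Conley theory \cite{Co78} reduces a dynamical system to finitely many Morse sets, a homological index for each of them, and the connections among them. The Conley-Morse graph records these data. For combinatorial multivector fields \cite{LKMW,Mr17} the graph can be computed, and persistent homology can follow it as the field changes. This was done for Morse sets in \cite{DJKKLM} and for the Conley index of one invariant set in \cite{DLMS22,DMS20}.

Dey, Mrozek, and Slechta \cite{DMS21} follow the indices of all Morse sets at once. They select an index pair for every Morse set, list the maximal sequences of overlapping pairs, compute a zigzag barcode for each sequence, and discard redundant bars. The list can be exponentially long in the number $n$ of fields, so the method takes exponential time even when every Conley index has rank one.

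The closest later work is that of Dey, Lipi\'nski, and Soriano-Trigueros \cite{DLS}. For a zigzag of refinements of block decompositions, they build one persistence module and use gentle algebras to decompose it into paths. They call the result the \emph{Conley-Morse persistence barcode}. Dey, Haas, and Lipi\'nski \cite{DHL} compute it by vineyard-like matrix updates. Both papers proceed through splits of a block into two and merges of two blocks into one. Passing between unrelated fields may require a number of these events that is linear in the size $m$ of the complex, and their order has to be chosen. To our knowledge, the complexity of the barcode of \cite{DMS21} has remained open.

In this paper, we settle when that barcode can be computed efficiently. If the index pairs at each time are nested, then one multiset of \emph{threads} gives the barcodes of all the filtrations, and the number of threads through a Morse set is the rank of its Conley index (Theorem~\ref{thm:threads}). Every Morse decomposition has nested index pairs, and consecutive fields need not be related. The threads can be computed in time
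\[
O\Big(nm+\sum_M |M|^\omega\Big)\le O(nm^\omega),
\]
where $M$ runs over the Morse sets at all times (Theorem~\ref{thm:fast} and Proposition~\ref{prop:layers}). This is also the bound for merely labeling the vertices of the Conley-Morse graphs by fast Gaussian elimination. For zigzags of refinements the threads are the bars of \cite{DLS}, so the bound holds for that barcode too, however many blocks split or merge in a step.

Nesting the index pairs means ordering the Morse sets. We show that it is $\mathsf{NP}$-complete to decide whether the resulting intervals depend on the order (Theorem~\ref{thm:orders}). Grouping Morse sets by height removes the choice and keeps the running time $O(nm^\omega)$ (Theorem~\ref{thm:free}).

One would most like a polynomial algorithm for every choice of index pairs, or at least for the canonical choice in \cite{DMS21}. There is none unless $\mathsf{P}=\mathsf{NP}$ (Theorem~\ref{thm:sharpP}). The obstacle is the largest rank $\beta$ of a Conley index. Over $\F_p$, and up to polynomial factors, we compute the union of all the barcodes in time $p^{\beta^2/4}$ and the barcode without redundant bars in time $p^{2\beta^2/5}$ (Theorem~\ref{thm:upper}). Under the Strong Exponential Time Hypothesis, neither can be computed in time $p^{(1/4-\varepsilon)\beta^2}$ (Theorem~\ref{thm:seth}). Thus the first bound is optimal, and the second is optimal up to the constant in the exponent.

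The linear algebra behind the threads has classical sources. It iterates the construction of a common basis for two flags, and it is close to the functorial filtrations of Gelfand and Ponomarev \cite{GP} and Ringel \cite{Ri}, and to the right filtrations of Carlsson and de Silva \cite{CdS}. Our nested pairs are combinatorial index filtrations \cite{Fr}. We do not discuss the graph filtration of \cite{DMS21}, which is a single zigzag and requires no enumeration.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $K$ is a simplicial complex with $m$ simplices, and $k$ is a fixed homological dimension. Coefficients lie in $\F=\F_p$ for a fixed prime $p$. Extending this field changes no barcode. We fix $\omega>2$ such that $s\times s$ matrices over $\F$ can be multiplied in time $O(s^\omega)$.

\subsection{Multivector Fields and Index Pairs}

We use the definitions of \cite{DMS21,LKMW}. For $A\subseteq K$, let $\cl(A)$ be the smallest subcomplex containing $A$, and let $\mo(A)=\cl(A)\setminus A$. Subcomplexes are also called \emph{closed} sets. A \emph{multivector field} $\cV$ partitions $K$ into sets that are convex in the face order. A set is \emph{$\cV$-compatible} if it is a union of these multivectors. Let $F_\cV(\sigma)$ be the union of $\cl(\sigma)$ and the multivector containing $\sigma$. A \emph{path} is a sequence with $\sigma_{j+1}\in F_\cV(\sigma_j)$.

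A multivector $V$ is \emph{critical} if $H_*(\cl(V),\mo(V))\neq0$. An \emph{essential solution} is a bi-infinite path with no tail confined to one noncritical multivector. The union of the essential solutions in $A$ is denoted $\inv(A)$. For closed $N$, a $\cV$-compatible set $S=\inv(S)\subseteq N$ is an \emph{isolated invariant set in $N$} if every path in $N$ with both ends in $S$ lies in $S$.

\begin{definition}[Morse Decomposition]
A \emph{Morse decomposition} of $S$ is a partially ordered family of disjoint, nonempty, isolated invariant subsets of $S$ with the following property. Every essential solution in $S$ either lies in one member, or has a backward tail in a member $M$ and a forward tail in a member $M'<M$. The decomposition is \emph{minimal} if each member is strongly connected by paths.
\end{definition}

\begin{definition}[Index Pair in $N$]
Closed sets $E\subseteq P\subseteq N$ form an \emph{index pair in $N$} for $\inv(P\setminus E)$ if $F_\cV(P)\cap N\subseteq P$, $F_\cV(E)\cap N\subseteq E$, and $F_\cV(P\setminus E)\subseteq N$. The \emph{Conley index} in dimension $k$ is $H_k(P,E)$.
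\end{definition}

Let $\pf(A)$ be the set of simplices reached from $A$ by paths in $N$. The \emph{canonical choice} of \cite{DMS21} is the minimal Morse decomposition of $\inv(N)$, with the index pair $(\pf(\cl(M)),\pf(\mo(M)))$ for each Morse set $M$.

\subsection{Conley-Morse Filtrations}

The input consists of families $\cP_1,\dots,\cP_n$ of index pairs, one family for each field. For a pair $u=(P_u,E_u)$, put $A_u=P_u\setminus E_u$ and $H_u=H_k(P_u,E_u)$. Pairs at different times are regarded as distinct. We write $C(A_u)$ for the relative chain complex, whose basis is $A_u$. The complex of the intersection $u\cap v=(P_u\cap P_v,E_u\cap E_v)$ has the basis
\begin{equation}
(A_u\cap P_v)\cup(P_u\cap A_v).
\label{eqn:hook}
\end{equation}

A sequence $\gamma=(\gamma_a,\dots,\gamma_b)$ with $\gamma_i\in\cP_i$ is \emph{feasible} if $A_{\gamma_i}\cap A_{\gamma_{i+1}}\ne\emptyset$ for $a\le i<b$. Its \emph{span} is $[a,b]$. It gives the zigzag module
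\begin{equation}
H_{\gamma_a}\leftarrow H_{\gamma_a\cap\gamma_{a+1}}\rightarrow H_{\gamma_{a+1}}\leftarrow\cdots\rightarrow H_{\gamma_b},
\label{eqn:zigzag}
\end{equation}
which decomposes uniquely into intervals \cite{CdS}. If $\gamma$ cannot be extended, the underlying zigzag of pairs is a \emph{Conley-Morse filtration}. We record a bar by the subsequence of $\gamma$ on which it is nonzero. We ignore bars supported on a single intersection, since they meet no $H_u$ and can be found from two consecutive pairs.

The \emph{rank} $r(\gamma)$ is the number of bars of \eqref{eqn:zigzag} that cover all of $\gamma$. Interval decompositions restrict to subsequences. Hence $r(\gamma)$ is also the number of bars containing $\gamma$ in any Conley-Morse filtration that passes through $\gamma$.

\begin{definition}[Total and Reduced Barcodes]
The \emph{total barcode} is the multiset of spans of all bars of all Conley-Morse filtrations. A bar $\gamma$ is \emph{maximal} if it is not a proper subsequence of a bar of any filtration; equivalently, $r(\gamma)>0$ and every feasible extension of $\gamma$ by one term has rank zero. The \emph{reduced barcode} contains the span of each maximal bar $\gamma$ with multiplicity $r(\gamma)$.
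\end{definition}

These are the barcodes of \cite[Section 5]{DMS21} before and after redundancy is removed. To compute one means to output the multiplicity of every interval in binary. In both, the multiplicity of $[1,n]$ is
\[
\rho=\sum_{\gamma\text{ of span }[1,n]}r(\gamma).
\]
Our lower bounds for these barcodes concern only $\rho$, so they do not depend on conventions about shorter bars.

Let $\ell^-(u)$ count the feasible sequences that end at $u$ and cannot be extended to the left, and define $\ell^+(u)$ symmetrically. These are path counts in an acyclic graph and take polynomial time to compute. The number of intervals of the total barcode that contain $[a,b]$ is
\begin{equation}
t(a,b)=\sum_{\gamma\text{ of span }[a,b]}\ell^-(\gamma_a)\,r(\gamma)\,\ell^+(\gamma_b).
\label{eqn:total}
\end{equation}
The multiplicity of $[a,b]$ is then $t(a,b)-t(a-1,b)-t(a,b+1)+t(a-1,b+1)$, with terms out of range equal to zero.

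Finally, let $R_{uv}\subseteq H_u\times H_v$ be the image of $H_{u\cap v}$, and let $R_\gamma\subseteq H_{\gamma_a}\times H_{\gamma_b}$ be the composite of these linear relations along $\gamma$. Then
\begin{equation}
r(\gamma)=\dim R_\gamma(H_{\gamma_a})-\dim R_\gamma(0),
\label{eqn:rank}
\end{equation}
because both sides are additive under direct sums and they agree on interval modules. The same formula holds with time reversed.

\section{Threads}
\label{sec:threads}

Every $H_u$ is a subquotient $Z_u/B_u$ of the one vector space $C=C_k(K)$, where
\[
Z_u=\{c\in C_k(P_u):\partial c\in C_{k-1}(E_u)\},\qquad B_u=\partial C_{k+1}(P_u)+C_k(E_u).
\]
Directly from these definitions,
\begin{equation}
Z_{u\cap v}=Z_u\cap Z_v,\qquad B_{u\cap v}\subseteq B_u\cap B_v.
\label{eqn:cap}
\end{equation}

\begin{definition}[Nested]
A family of pairs is \emph{nested} if it can be listed as $u_1,\dots,u_l$ with $P_{u_j}\subseteq E_{u_{j+1}}$ for all $j<l$.
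\end{definition}

For a nested family, $B_{u_1}\subseteq Z_{u_1}\subseteq B_{u_2}\subseteq Z_{u_2}\subseteq\cdots$. We therefore begin by studying a sequence of flags in $C$.

A \emph{flag} $\Phi$ is a chain of subspaces $0=\Phi_0\subseteq\dots\subseteq\Phi_l=C$. The \emph{level} of a nonzero vector is the least $j$ for which it lies in $\Phi_j$. A basis is \emph{adapted} to $\Phi$ if every $\Phi_j$ is spanned by basis vectors. An \emph{ordered basis} is a basis $(e_\lambda)_{\lambda\in\Lambda}$ with a total order on the fixed set $\Lambda$ of \emph{labels}. Two ordered bases are \emph{equivalent} if they have the same order and corresponding initial segments have the same spans. To \emph{reduce} a matrix is to add multiples of earlier columns to later ones until the nonzero columns have distinct \emph{pivots}, a pivot being the row of the last nonzero entry.

\begin{definition}[Sorting]
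To \emph{sort} an ordered basis by $\Phi$, replace it by an equivalent one that is adapted to $\Phi$. Then reorder the labels by the levels of their vectors, keeping labels of equal level in their previous order.
\end{definition}

\begin{proposition}
\label{prop:sort}
Sorting is always possible. The levels of the labels and the equivalence class of the output depend only on $\Phi$ and the equivalence class of the input. If every member of a flag $\Psi$ is a member of $\Phi$, then sorting by $\Psi$ and then by $\Phi$ has the same result as sorting by $\Phi$.
\end{proposition}
\begin{proof}
Write the vectors as columns, in coordinates given by an adapted basis listed by level. Reducing this matrix gives an equivalent ordered basis with distinct pivots, and such a basis is adapted.

Let $U_\lambda$ and $U_\lambda^-$ be the spans of the $e_\mu$ with $\mu\le\lambda$ and $\mu<\lambda$, respectively. In an adapted basis, the level of a linear combination is the largest level of its terms. So the level $j$ of $\lambda$ is the least level of a vector in $U_\lambda\setminus U^-_\lambda$. After reordering, the initial segment ending at $\lambda$ spans $\Phi_{j-1}+(\Phi_j\cap U_\lambda)$. This proves the second claim. For the third, start from an equivalent basis adapted to $\Phi$. Both procedures then only reorder it, and they produce the same order.
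\end{proof}

\begin{proposition}
\label{prop:bases}
Sort an ordered basis successively by $\Phi^1,\dots,\Phi^n$, and let $w_\lambda(i)$ be the level of $\lambda$ in step $i$. There are bases $e^1,\dots,e^n$ indexed by $\Lambda$ such that:
\begin{enumerate}
\item $e^i$ is adapted to $\Phi^i$, with levels $w_\lambda(i)$;
\item for $i<n$, $e^i$ is also adapted to $\Phi^{i+1}$, with levels $w_\lambda(i+1)$;
\item for $i<n$, $e^{i+1}_\lambda-e^i_\lambda\in\Phi^{i+1}_{w_\lambda(i+1)-1}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\cC_i$ be the ordered basis after step $i$, and let $\le_i$ be its order. The members of $\Phi^i$ are spans of initial segments of $\cC_i$, so every basis equivalent to $\cC_i$ satisfies (1). We construct $e^i$ equivalent to $\cC_i$ by descending induction, starting with $e^n=\cC_n$.

Let $f$ be the adapted basis used in step $i+1$. It is equivalent to $\cC_i$ under $\le_i$, and it equals $\cC_{i+1}$ under $\le_{i+1}$. Hence
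\[
e^{i+1}_\lambda=\sum_{\mu\le_{i+1}\lambda}a_{\lambda\mu}f_\mu,\qquad a_{\lambda\lambda}\ne0.
\]
Let $e^i_\lambda$ be the sum of the terms with $w_\mu(i+1)=w_\lambda(i+1)$. The other terms have smaller level, which gives (3). The change from $f$ to $e^i$ is invertible and mixes only vectors of equal level, which gives (2). On labels of equal level, $\le_i$ and $\le_{i+1}$ agree. So the change is triangular for $\le_i$, and $e^i$ is equivalent to $\cC_i$.
\end{proof}

\begin{theorem}
\label{thm:threads}
Let $\cP_1,\dots,\cP_n$ be nested families. There is a unique multiset of feasible sequences, called \emph{threads}, such that every feasible $\gamma$ is contained in exactly $r(\gamma)$ threads. In particular, exactly $\dim H_u$ threads pass through $u$. The bars of any Conley-Morse filtration are obtained by taking, for each thread, the maximal runs of consecutive times on which it agrees with the filtration.
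\end{theorem}
\begin{proof}
Choose a flag $\Phi^i$ in which $B_u$ and $Z_u$ are consecutive members for each $u\in\cP_i$, and let $j(u)$ be the index of $Z_u$. Apply Proposition~\ref{prop:bases}. Say that $\lambda$ \emph{visits} $u\in\cP_i$ if $w_\lambda(i)=j(u)$. A label visits at most one pair at each time, and the classes $[e^i_\lambda]$ of the labels visiting $u$ form a basis of $H_u$. Each maximal run of consecutive times at which a label visits some pair defines a thread, namely the sequence of visited pairs.

Let $u\in\cP_i$ and $v\in\cP_{i+1}$. The basis $e^i$ is adapted to both flags. So $Z_u\cap Z_v$ is spanned by the $e^i_\lambda$ with
\[
w_\lambda(i)\le j(u)\quad\text{and}\quad w_\lambda(i+1)\le j(v),
\]
and $B_u\cap B_v$ is spanned by those for which both inequalities are strict. By \eqref{eqn:cap}, we get a basis of $H_{u\cap v}$ from those with at least one equality, together with a basis of $(B_u\cap B_v)/B_{u\cap v}$. The latter vectors map to zero in $H_u$ and $H_v$. A vector $e_\lambda^i$ of the former kind maps to $[e^i_\lambda]\in H_u$ if $\lambda$ visits $u$, and to zero otherwise. By (3), it maps to $[e^{i+1}_\lambda]\in H_v$ if $\lambda$ visits $v$, and to zero otherwise.

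Thus every module \eqref{eqn:zigzag} splits into summands indexed by labels and summands supported on single intersections. The bars in the summand of $\lambda$ are the maximal runs on which $\lambda$ visits $\gamma$. This proves the statements about bars and ranks.

To see that threads are feasible, suppose that $\lambda$ visits $u$ and $v$ but $A_u\cap A_v=\emptyset$. Then $P_u\cap P_v\subseteq E_u\cup E_v$, so $e^i_\lambda\in B_u+B_v$. This is impossible, because $B_u$ and $B_v$ are spanned by other members of $e^i$. Finally, the multiplicity of $\gamma$ as a thread is $r(\gamma)$ minus the number of longer threads containing it. Uniqueness follows by descending induction on length.
\end{proof}

The proof also identifies the ends of a bar. If $\lambda$ visits $u$ but not $v$, its bar includes the intersection $u\cap v$ exactly when $w_\lambda(i+1)<j(v)$. Left ends are symmetric.

\section{Computing Threads}
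\label{sec:compute}

Proposition~\ref{prop:bases} serves only to prove correctness. To find the threads, it suffices to sort once per time step, and we now arrange to do this inside the individual sets $A_u$.

We assume that a nested family is presented as the ordered partition of $K$ cut out by the chain $E_{u_1}\subseteq P_{u_1}\subseteq E_{u_2}\subseteq\cdots\subseteq K$. At time $i$, distribute the $k$-simplices into \emph{bins}. The $k$-simplices of each $A_u$ form one bin, and every other $k$-simplex has its own. Order the bins consistently with the chain, and let $\Psi^i$ be the flag spanned by initial segments of bins. Let $\Phi^i$ be the flag obtained by inserting
\[
B_u=C_k(E_u)\oplus\bar B_u\quad\text{and}\quad Z_u=C_k(E_u)\oplus\bar Z_u
\]
between $C_k(E_u)$ and $C_k(P_u)$. Here $\bar B_u$ and $\bar Z_u$ are the $k$-boundaries and $k$-cycles of $C(A_u)$.

\begin{algorithm2e}[ht]
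\SetAlgoLined
\DontPrintSemicolon
\KwIn{Nested families $\cP_1,\dots,\cP_n$}
\KwOut{The threads in dimension $k$}
Take the $k$-simplices as an ordered basis, each in its own bin at time $0$\;
\For{$i=1,\dots,n$}{
  \ForEach{bin of time $i-1$}{
    List its simplices in the order of the bins of time $i$\;
    Reduce the matrix of its basis vectors\;
    Assign each vector to the bin of time $i$ containing its pivot\;
  }
  Reorder the labels by assigned bin, keeping ties in order\;
  Erase the entries of each vector outside its assigned bin\;
  \ForEach{$u\in\cP_i$}{
    Sort the vectors in the bin of $u$ by $0\subseteq\bar B_u\subseteq\bar Z_u\subseteq C_k(A_u)$\;
    Record that the labels of level two visit $u$\;
  }
}
\Return{the maximal runs of consecutive visits of each label}
\caption{\texttt{FindThreads}}
\label{alg:threads}
\end{algorithm2e}

\begin{theorem}
\label{thm:fast}
Algorithm~\ref{alg:threads} computes the threads in time
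\[
O\Big(nm+\sum_{i=1}^n\sum_{u\in\cP_i}|A_u|^\omega\Big)\le O(nm^\omega).
\]
The total and reduced barcodes can then be computed in polynomial time.
\end{theorem}
\begin{proof}
We show that round $i$ sorts the ordered basis by $\Phi^i$ and leaves every vector supported in one bin of time $i$. The reductions in the first inner loop give an equivalent ordered basis. Different old bins have disjoint supports, so all pivots are distinct and the basis is adapted to $\Psi^i$. The reordering completes a sort by $\Psi^i$. The erased entries of a vector lie in earlier bins, which are spanned by earlier vectors. Erasing them therefore gives an equivalent ordered basis. The second inner loop sorts it by $\Phi^i$. By Proposition~\ref{prop:sort}, the whole round is a sort by $\Phi^i$, so the output is the multiset constructed in Theorem~\ref{thm:threads}.

An $s\times s$ matrix can be reduced in time $O(s^\omega)$, together with the triangular matrix recording the column operations \cite{MS}. Reducing the boundary matrices of $C(A_u)$ gives a basis adapted to $\bar B_u\subseteq\bar Z_u$. Changing coordinates to and from this basis takes a constant number of inversions and multiplications. So the bin of $u$ costs $O(|A_u|^\omega)$ in each of the two rounds that use it. The remaining work, including a bucket sort of the labels, is $O(m)$ per round. The sets $A_u$ at one time are disjoint, which gives the second bound.

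The maximal bars are the threads that lie in no longer thread. In \eqref{eqn:total}, $t(a,b)$ is the sum of $\ell^-(\theta_a)\ell^+(\theta_b)$ over the threads $\theta$ whose span contains $[a,b]$. There are at most $nm$ threads, so both barcodes take polynomial time.
\end{proof}

\section{Choosing Index Pairs}
\label{sec:choose}

We now construct nested index pairs. The next definition covers both Morse decompositions and the block partitions of \cite{DHL,DLS}.

\begin{definition}[Block System, Ranking]
Let $\cA$ be a family of disjoint, nonempty, $\cV$-compatible subsets of a closed set $N$, called \emph{blocks}. A \emph{ranking} is a map $h:\cA\to\{1,2,\dots\}$ such that $h(A)>h(A')$ whenever a path in $N$ leads from $A$ to $A'\neq A$. The family is a \emph{block system} if it has a ranking and every path in $N$ with both ends in one block lies in that block. Two blocks are \emph{comparable} if they are related in the order generated by paths.
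\end{definition}

A Morse decomposition of an isolated invariant set $S$ in $N$ is a block system. Indeed, a path in $N$ from $M$ to $M'$ lies in $S$, and it extends to an essential solution by tails in $M$ and $M'$. Hence either it lies in one Morse set, or $M>M'$.

\begin{proposition}
\label{prop:layers}
Let $h$ be a ranking of a block system. For each value $j$ of $h$, let the \emph{layer} $L_j$ be the union of the blocks with $h(A)=j$, and put
\[
P_j=\pf\Big(\bigcup_{j'\le j}L_{j'}\Big),\qquad E_j=P_j\setminus L_j.
\]
Then the $(P_j,E_j)$ are nested index pairs in $N$ for the sets $\inv(L_j)$, and $C(L_j)$ is the direct sum of the complexes $C(A)$ of its blocks.
\end{proposition}
\begin{proof}
Clearly $F_\cV(P_j)\cap N\subseteq P_j$. Suppose that $\sigma\in P_j$ and that $F_\cV(\sigma)$ meets a block $A'\subseteq L_j$. Then some path leads through $\sigma$ to $A'$ from a block $A$ with $h(A)\le j$. This forces $A=A'$, so $\sigma\in A'$. Hence $F_\cV(E_j)\cap N\subseteq E_j$, and no simplex in one block of $L_j$ has a face in another. Since $\cl(\sigma)\subseteq F_\cV(\sigma)$, both $P_j$ and $E_j$ are closed. Also $F_\cV(L_j)\subseteq N$, because $L_j$ is $\cV$-compatible and $N$ is closed. Finally, no path leads to a higher layer, so $P_{j'}\subseteq E_j$ for $j'<j$.
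\end{proof}

Any topological ordering of a Conley-Morse graph gives an injective ranking. It yields one index pair in $N$ for each Morse set $M$, with $P\setminus E=M$. These pairs are valid input for the method of \cite{DMS21}, and Theorems~\ref{thm:threads} and~\ref{thm:fast} apply to them.

\begin{remark}
\normalfont
Suppose that the block systems partition $K$, the rankings are injective, and a block $A$ splits into $A_1,A_2$ with $h(A_1)<h(A_2)$. The set \eqref{eqn:hook} is $A_1$ for the first part and $A$ for the second. So the two relations are given by the maps $H_k(A_1)\to H_k(A)\to H_k(A_2)$ of the attractor-repeller split diagram of \cite{DLS}. The modules \eqref{eqn:zigzag} are therefore the restrictions of the module of \cite{DLS} to paths, up to inserted isomorphisms. By uniqueness, the threads are its bars, and in this case the decomposition is due to \cite{DLS}. A split into ordered pieces $A_1,\dots,A_l$ can be done in one step. Whether it is done at once or in stages, the relation between $A$ and $A_j$ consists of the pairs of classes of those cycles of $C(A)$ that are supported on $A_1\cup\dots\cup A_j$.
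\end{remark}

\subsection{A Barcode Without Choices}

Let $K$ be an edge with vertices $a$ and $b$, let $\cV_1=\{K\}$, and let $\cV_2$ consist of singletons. Take $k=0$. For the canonical index pairs, both $(K,a)$ and $(K,b)$ have rank one, while $\dim H_0(K)=1$. So Theorem~\ref{thm:threads} fails for these pairs. Moreover, no rule that respects the symmetry of $K$ can continue the one class of $K$ into a single Morse set. A rule without choices must allow a bar to pass through a union such as $\{a,b\}$.

Every block system has a least ranking, its \emph{height}. The height of $A$ is the largest number of blocks in a descending chain that starts at $A$. We define the \emph{height barcode} of a sequence of block systems to be the multiset of spans of the threads for these rankings.

\begin{theorem}
\label{thm:free}
The height barcode of block systems $\cA_1,\dots,\cA_n$ in $N$ depends only on the fields, the block systems, and $N$. It can be computed in time $O(nm^\omega)$, and exactly $\sum_{A\in\cA_i}\dim H_k(A)$ of its intervals contain $i$. Suppose also that each $\cA_i$ partitions $N$, and that two blocks are comparable whenever both meet one block at an adjacent time. Then every choice of rankings gives threads whose spans form the height barcode.
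\end{theorem}
\begin{proof}
The heights and the pairs of Proposition~\ref{prop:layers} are found by graph searches within the stated time. The first assertions then follow from Theorems~\ref{thm:threads} and~\ref{thm:fast}.

For the last one, fix any rankings, and let $u,v$ be the pairs of layers $L,L'$ at consecutive times. For blocks $A\subseteq L$ and $A'\subseteq L'$ that meet, put $D(A,A')=(A\cap P_v)\cup(P_u\cap A')$. The set $P_v$ is the union of the blocks ranked no higher than $A'$. By hypothesis, a block meeting $A$ is among these exactly when it is below or equal to $A'$ in the order generated by paths. The same holds for $P_u$. So $D(A,A')$ is independent of the rankings, and for injective rankings it is the whole set \eqref{eqn:hook}.

Distinct blocks in a layer are incomparable. Hence a block of $L$ meets at most one block of $L'$, and conversely. The set \eqref{eqn:hook} is thus the disjoint union of the sets $D(A,A')$ and of the sets $A\cap P_v$ and $P_u\cap A'$ for blocks that meet no block of the other layer. These pieces span direct summands of its chain complex. Indeed, by the proof of Proposition~\ref{prop:layers}, a simplex of $P_u$ with a face in $A$ lies in $A$, and likewise for $A'$.

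It follows that the rank of a sequence of layers is the sum of the ranks of the feasible sequences of blocks that run through all of it, computed with any injective rankings. Take the threads of those injective rankings and replace each block by its layer. The resulting multiset has the defining property of the threads of the layers, so it equals them by uniqueness.
\end{proof}

\subsection{Dependence on the Ranking}

It is natural to ask instead for the injective rankings that keep bars alive longest. This is intractable. Our reductions use the following spaces. For a vector space $V$ with a basis, the \emph{rose} $\rose(V)$ is a wedge of $\dim V$ circles, so that $H_1(\rose(V))=V$. A linear map $U\to V$ is induced by a map of roses that sends each circle to a word with exponents in $\{0,\dots,p-1\}$. Its mapping cylinder consists of the two roses, an edge joining their base points, and one polygon for each circle of $\rose(U)$. We make unions of such cylinders simplicial by subdividing barycentrically twice. This takes polynomial time and turns every cellular subcomplex into a full subcomplex.

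\begin{theorem}
\label{thm:orders}
Let $k=1$. It is $\mathsf{NP}$-complete to decide whether some injective rankings give a thread of span $[1,n]$. It is also $\mathsf{NP}$-complete to decide whether the multiset of spans depends on the injective rankings. Both problems are hard for a zigzag of refinements of five block partitions.
\end{theorem}
\begin{proof}
Both problems are in $\mathsf{NP}$ by Theorem~\ref{thm:fast}. Take a CNF formula with at least one clause and no empty clause. Let $Q$ have a basis consisting of a vector $x$, a vector $y_c$ for each clause $c$, and a vector $z_j$ for each variable $\xi_j$. Put $y=\sum_cy_c$. To the literals assign the subspaces
\[
U_{\xi_j}=\langle z_j,\ y_c:\xi_j\in c\rangle,\qquad U_{\neg\xi_j}=\langle z_j+x,\ y_c:\neg\xi_j\in c\rangle .
\]
Let $V=\langle x\rangle\oplus\bigoplus_\ell U_\ell$ be the external direct sum, and let $\pi:V\to Q$ be the sum of the inclusions, which is onto. Put $W=\ker\pi$ and $W'=\pi^{-1}\langle x-y\rangle$.

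Form a complex $G$ by attaching to $\rose(V)$ the mapping cylinders of the inclusions of $\langle x\rangle$, of each $U_\ell$, and of $W'$. Their free ends are disjoint roses $X$, $X_\ell$, and $Y'$. We choose the basis of $W'$ so that $Y'$ contains $Y=\rose(W)$. Then $H_1(G)=V$. Let $K=N$ be the cone on $G$, and let $\hat Y\subseteq K$ be the cone on $Y$. The partition $\cA_2$ consists of $X$, the $X_\ell$, the rest of $G$, and $K\setminus G$. The other partitions consist of the successive differences in the chains
\begin{align*}
\cA_1&:\ \emptyset\subset X\subset K, &\cA_4&:\ \emptyset\subset Y\subset Y'\subset G\subset G\cup\hat Y\subset K,\\
\cA_3&:\ \emptyset\subset G\subset K, &\cA_5&:\ \emptyset\subset \hat Y\subset\hat Y\cup Y'\subset K.
\end{align*}
Each is a multivector field and a block system for that field. Both $\cA_1$ and $\cA_3$ are refined by $\cA_2$, and both $\cA_3$ and $\cA_5$ are refined by $\cA_4$.

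Every block not contained in $G$ has $H_1=0$, since it is a cone or a cone relative to a connected subcomplex. So one thread is present at time $1$, and it continues to $X$ at time $2$. Likewise, one thread is present at time $5$, and it comes from $Y'\setminus Y$ at time $4$. Exactly $\dim V$ threads are present at time $3$. At time $2$, every ranking puts the roses below the rest of $G$. At time $4$, it puts $Y$, $Y'\setminus Y$, and $G\setminus Y'$ in this order. By \eqref{eqn:hook} and \eqref{eqn:rank}, the sequence formed by $G$ and any one of these roses or three blocks has rank equal to the first Betti number of that rose or block. These numbers add up to $\dim V$ at each of the two times. Hence there are $\dim V$ threads whose spans contain $[2,4]$. Exactly one of them starts at $1$, and exactly one ends at $5$. The remaining threads have span $[2,2]$, and their number is fixed. The multiset of spans is therefore determined by whether $[1,5]$ occurs.

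Let $T$ be the set of literals $\ell$ with $X_\ell$ ranked below $X$ at time $2$. Every set $T$ is possible. After removing isomorphisms, the only sequence that can carry a thread of span $[1,5]$ has the module
\[
\langle x\rangle\leftarrow\langle x\rangle\oplus\bigoplus_{\ell\in T}U_\ell\rightarrow V\leftarrow W'\rightarrow W'/W .
\]
Put $U_T=\sum_{\ell\in T}U_\ell\subseteq Q$. By \eqref{eqn:rank}, the rank is one exactly when $x-y\in U_T+\langle x\rangle$ and $x-y\notin U_T$. The first condition holds exactly when $T$ meets every clause, and then $y\in U_T$. Given this, the second condition says that $x\notin U_T$, which holds exactly when $T$ contains no complementary literals. So $[1,5]$ occurs for some rankings if and only if the formula is satisfiable. It does not occur for $T=\emptyset$, which proves both claims.
\end{proof}

\section{Barcodes for Arbitrary Index Pairs}
\label{sec:general}

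We now drop the assumption of nesting. Let $\beta=\max_u\dim H_u$, and let $s$ denote the size of the input.

\subsection{Upper Bounds}

\begin{theorem}
\label{thm:upper}
For arbitrary index pairs, the total barcode can be computed in time $p^{\beta^2/4}s^{O(1)}$, and the reduced barcode in time $p^{2\beta^2/5}s^{O(1)}$.
\end{theorem}
\begin{proof}
First compute all the relations $R_{uv}$. A space of dimension $d$ has at most $4p^{j(d-j)}$ subspaces of dimension $j$. So each $H_u$ has $p^{\beta^2/4}s^{O(1)}$ subspaces. It has $p^{2\beta^2/5}s^{O(1)}$ chains of four subspaces, because $\sum_{i<j}d_id_j\le 2\beta^2/5$ when $d_1+\dots+d_5\le\beta$. All counts below have polynomially many bits.

Fix $a$. For each $b\geq a$, each $v\in\cP_b$, and each subspace $U\subseteq H_v$, store the sum of $\ell^-(\gamma_a)$ over the sequences $\gamma$ from time $a$ to $v$ with $R_\gamma(0)=U$. The table for $b+1$ is obtained by moving each entry $(v,U)$ to $(v',R_{vv'}(U))$ for every feasible successor $v'$. Keep a second table for $R_\gamma(H_{\gamma_a})$. By \eqref{eqn:rank} and \eqref{eqn:total}, the two tables give every $t(a,b)$, and hence the total barcode.

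For the reduced barcode, write $I=R_\gamma(0)$ and $J=R_\gamma(H_{\gamma_a})$. By \eqref{eqn:rank}, whether all right extensions of $\gamma$ have rank zero depends only on $(\gamma_b,I,J)$. Call this the right test. The corresponding left test depends only on $(\gamma_a,\ker R_\gamma,\dom R_\gamma)$. We guess this kernel and domain at time $a$ and verify the guess as $\gamma$ grows.

Call a subspace $U$ \emph{alive} for $\gamma$ if $\ker R_\gamma\subseteq U\subseteq\dom R_\gamma$. The relation $R_\gamma$ induces an isomorphism $\dom R_\gamma/\ker R_\gamma\to J/I$. So $U\mapsto R_\gamma(U)$ is an order isomorphism from the alive subspaces to the subspaces between $I$ and $J$. Extend $\gamma$ by one step with relation $R$. The new kernel and domain are $R_\gamma^{-1}(\ker R)$ and $R_\gamma^{-1}(\dom R)$. Therefore $U$ is alive for the extension exactly when it is alive for $\gamma$ and
\begin{equation}
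(\ker R\cap J)+I\subseteq R_\gamma(U)\subseteq(\dom R\cap J)+I.
\label{eqn:alive}
\end{equation}

Now count the triples $(\gamma,U,U')$ in which $\gamma$ starts at time $a$, the subspaces $U\subseteq U'$ are alive for $\gamma$, and $(\gamma_a,U,U')$ passes the left test. Group them by $\gamma_b$ and the chain
\[
I\subseteq R_\gamma(U)\subseteq R_\gamma(U')\subseteq J.
\]
By \eqref{eqn:alive}, the counts at time $b$ determine those at time $b+1$. The guess is correct exactly when $R_\gamma(U)=I$ and $R_\gamma(U')=J$. Sum the counts of the groups with correct guesses that pass the right test, weighted by $\dim J/I$. Each maximal bar of span $[a,b]$ contributes its rank exactly once, and nothing else contributes.
\end{proof}

\subsection{Lower Bounds}

A \emph{diagram} is a simple graph with vertices in columns $1,\dots,n$ and edges between consecutive columns. Each vertex $u$ carries a vector space $V_u$. Each edge $e=uv$ carries a vector space $V_e$ and linear maps $V_u\leftarrow V_e\to V_v$. A \emph{route} is a path with one vertex in each column, and its rank is the rank of the zigzag module along it. Every diagram arises from dynamics.

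\begin{proposition}
\label{prop:realize}
Given a diagram, one can construct in polynomial time a complex $K=N$ of dimension at most two and fields $\cV_1,\dots,\cV_n$ with the following properties. For the canonical choice and $k=1$, the number $\rho$ is the sum of the ranks of all routes. Every Morse set has Poincar\'e polynomial $1+(\dim V_u)t$ for some vertex $u$, or $t^j$ for some $j$.
\end{proposition}
\begin{proof}
Take a rose for each vertex and each edge, and attach the mapping cylinder of every map $V_e\to V_u$. Let $K$ be the resulting simplicial complex. Let $K_u$ consist of $\rose(V_u)$ and the cylinders that map into it. This is a full subcomplex, and it deformation retracts onto $\rose(V_u)$. The $K_u$ in one column are disjoint. In consecutive columns, $K_u\cap K_v=\rose(V_e)$ if $e=uv$ is an edge, and the intersection is empty otherwise.

Let $\cV_i$ consist of the $K_u$ in column $i$ and of singletons for all other simplices. Every multivector is critical. No path leaves a set $K_u$, and a path leaves a singleton only by passing to a proper face. So $\inv(K)=K$, and its minimal Morse decomposition is $\cV_i$ itself. The canonical pair of $K_u$ is $(K_u,\emptyset)$. The feasible sequences of such pairs with span $[1,n]$ correspond to the routes and have the same modules.

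It remains to show that other sequences of span $[1,n]$ have rank zero. Singleton vertices and triangles have $H_1=0$. Let $\sigma$ be a singleton edge, with canonical pair $(P,E)$. Then $P=E\cup\{\sigma\}$, and $E$ is the union of the multivectors containing the two endpoints. These are distinct because each $K_u$ is full. So no absolute $1$-cycle of $P$ uses $\sigma$. Consequently, the intersection of $(P,E)$ with any pair $(K_u,\emptyset)$ maps to zero in $H_1(P,E)$. A feasible sequence of positive rank that contains $\sigma$ must therefore be constant. It cannot have span $[1,n]$, because $\sigma$ lies in some $K_u$.
\end{proof}

\begin{theorem}
\label{thm:sharpP}
For the canonical choice on two-dimensional complexes and $k=1$, computing $\rho$ is $\#\mathsf{P}$-hard, and deciding whether $\rho>0$ is $\mathsf{NP}$-complete.
\end{theorem}
\begin{proof}
A sequence of positive rank is a certificate for $\rho>0$. For hardness, take a 3-CNF formula with $\nu$ variables, and let $V$ have coordinates $x_0,\dots,x_\nu$. An assignment $\alpha$ to some of the variables defines the subspace $V_\alpha$ by the equations $x_j=\alpha_jx_0$. Each odd column of the diagram, including the last column, has one vertex carrying $V$. There is an even column for each variable, with the two subspaces given by its values. There is also an even column for each clause, with the subspaces given by the satisfying assignments to its variables. Each $V_\alpha$ is joined to both neighboring copies of $V$ by $V\hookleftarrow V_\alpha=V_\alpha$.

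The rank of a route is the dimension of the intersection of its subspaces. The variable columns cut out the line through $(1,\alpha)$ for a full assignment $\alpha$. This line survives exactly when every clause column selects the restriction of $\alpha$. By Proposition~\ref{prop:realize}, $\rho$ is the number of satisfying assignments, and counting these is $\#\mathsf{P}$-hard \cite{Va}.
\end{proof}

This reduction stores $\nu$ variables in a Conley index of rank about $\nu$. To match Theorem~\ref{thm:upper}, we store them in the $\beta^2/4$ entries of a matrix. The rank of a route cannot inspect these entries directly, so we impose the clauses on the Fourier side. Let $\zeta=e^{2\pi i/p}$, and write $\langle Y,X\rangle=\sum_{a,b}Y_{ab}X_{ab}$.

\begin{proposition}
\label{prop:fourier}
For $d\ge1$ there are nonzero rational numbers $c_0,\dots,c_d$ such that every $X\in\F^{d\times d}$ satisfies
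\[
\rank X=\sum_{Y\in\F^{d\times d}}c_{\rank Y}\,\zeta^{\langle Y,X\rangle}.
\]
\end{proposition}
\begin{proof}
Count the linear maps from $\F^l$ to a space with $z$ elements according to their kernels. This gives the polynomial identity $z^l=\sum_j\binom{l}{j}_p\prod_{i=0}^{j-1}(z-p^i)$, where $\binom{l}{j}_p$ is the number of $j$-dimensional subspaces of $\F^l$. Differentiating at $z=1$ yields $l=\sum_{j\ge1}\binom{l}{j}_pf(j)$, with $f(j)=\prod_{i=1}^{j-1}(1-p^i)$. Hence
\[
\rank X=d-\sum_{0\ne U\subseteq\ker X}f(\dim U).
\]
The indicator of the condition $U\subseteq\ker X$ is $p^{-d\dim U}\sum_Y\zeta^{\langle Y,X\rangle}$, summed over the matrices $Y$ whose rows lie in $U$. So the coefficient of $\zeta^{\langle Y,X\rangle}$ in $\rank X$ is
\[
d\cdot[Y=0]-\sum_{U}f(\dim U)\,p^{-d\dim U},
\]
where $U$ runs over the nonzero subspaces containing the rows of $Y$. This depends only on $\rank Y$. After multiplication by $p^{d^2}$, every term is an integer divisible by $p$, except the term for $U=\F^d$. That term is $-f(d)\equiv-1\pmod p$, so the coefficient is nonzero.
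\end{proof}

The Strong Exponential Time Hypothesis \cite{IP} asserts that for every $\delta>0$ there is a $w$ such that satisfiability of $w$-CNF formulas in $\nu$ variables cannot be decided in time $O(2^{(1-\delta)\nu})$.

\begin{theorem}
\label{thm:seth}
Assume the Strong Exponential Time Hypothesis. For every prime $p$ and every $\varepsilon>0$, no algorithm computes $\rho$ in time $p^{(1/4-\varepsilon)\beta^2}s^{O(1)}$, even for the canonical choice on two-dimensional complexes with $k=1$. The same therefore holds for the total and reduced barcodes.
\end{theorem}
\begin{proof}
Suppose that such an algorithm exists, with $\varepsilon<1/4$. Fix an integer $g$ for which $b=\lfloor g\log_2p\rfloor>1/\varepsilon$. Take a $w$-CNF formula with $\nu$ variables and $O(\nu^w)$ clauses. Encode each group of $b$ variables by $g$ entries of a $d\times d$ matrix $Y$, using a fixed surjection $\F^g\to\{0,1\}^b$. We may take $d=\lceil\sqrt{g\lceil\nu/b\rceil}\,\rceil$, so that
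\[
p^{d^2}\le2^{(1+\varepsilon)\nu+O(\sqrt\nu)}.
\]
A clause $\kappa$ becomes a condition $Y|_{S_\kappa}\in D_\kappa$, where $S_\kappa$ is a set of at most $wg$ positions and $D_\kappa$ is a set of matrices supported on $S_\kappa$. Let $N_j$ be the number of matrices of rank $j$ that satisfy all these conditions. The formula is satisfiable exactly when some $N_j$ is nonzero.

For $0\le q\le d$, consider the following sequence of choices. For each clause $\kappa$, choose $y\in D_\kappa$ and a matrix $X$ supported on $S_\kappa$. This choice has \emph{phase} $\langle y,X\rangle$. Then, $q$ times, choose $\eta,\eta'\in\F^d$ and take $X=\eta'\eta^{\mathsf T}$, with phase zero. For $\theta\in\F$, let $\rho_{q,\theta}$ be the sum of $\rank(\sum X)$ over all sequences of choices with total phase $\theta$.

We first express $\rho_{q,\theta}$ by a diagram. It has a source carrying $\F^d$, then one column for each choice, and then a sink carrying $\F^d$. A vertex in a middle column records the current choice and the total phase so far, and it carries $\F^d\oplus\F^d$. Consecutive vertices are joined when their totals differ by the phase of the later choice. The source has total zero, and the sink is joined to the vertices of the last middle column with total $\theta$. On every edge, the left map is an identity. The right map into a vertex whose choice has matrix $X$ is $(x,x')\mapsto(x,x'+Xx)$, with $x'=0$ at the source. The right map into the sink is $(x,x')\mapsto x'$.

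Routes correspond to sequences of choices with total phase $\theta$, and the composite map along a route is $\sum X$. By Proposition~\ref{prop:realize}, $\rho_{q,\theta}$ is the value of $\rho$ for an instance with $\beta\le2d$ and size $p^{O(d)}\nu^{O(w)}=2^{O(\sqrt\nu)}$. The assumed algorithm computes all $p(d+1)$ of these values in time
\[
p^{(1-4\varepsilon)d^2}2^{O(\sqrt\nu)}=O(2^{(1-2\varepsilon)\nu}).
\]

We now recover satisfiability. By Proposition~\ref{prop:fourier},
\begin{align*}
\sum_{\theta\in\F}\zeta^{-\theta}\rho_{q,\theta}
&=\sum_Yc_{\rank Y}\prod_\kappa\Big(\sum_{y\in D_\kappa}\ \sum_{X\in\F^{S_\kappa}}\zeta^{\langle Y-y,X\rangle}\Big)\Big(\sum_{\eta,\eta'}\zeta^{\langle Y,\eta'\eta^{\mathsf T}\rangle}\Big)^q\\
&=\Big(\prod_\kappa p^{|S_\kappa|}\Big)\sum_{j=0}^dc_jN_j\,p^{(2d-j)q}.
\end{align*}
Here the factor for $\kappa$ is $p^{|S_\kappa|}$ if $Y|_{S_\kappa}\in D_\kappa$ and is zero otherwise, while the sum over $\eta,\eta'$ is $p^d|\ker Y|$. The numbers $p^{2d-j}$ are distinct, and every $c_j$ is nonzero. By the Vandermonde determinant, these expressions vanish for all $q=0,\dots,d$ exactly when all $N_j$ vanish. Since $p$ is prime, the left side vanishes exactly when the integers $\rho_{q,0},\dots,\rho_{q,p-1}$ are equal. We have thus decided satisfiability in time $O(2^{(1-2\varepsilon)\nu})$ for every fixed $w$, contrary to the hypothesis.
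\end{proof}

\section{Conclusion}

The cost of tracking all Conley indices through a sequence of multivector fields is governed by the index pairs. Nested pairs always exist, and they reduce the problem to a few matrix reductions per Morse set. For the canonical pairs the problem is $\#\mathsf{P}$-hard, and under the Strong Exponential Time Hypothesis the total barcode has complexity $p^{(1/4+o(1))\beta^2}$ up to polynomial factors. We have not found the exact constant for the reduced barcode, which lies between $1/4$ and $2/5$ under the same hypothesis. Our hard instances are also not planar, and it would be useful to know whether the canonical barcode is easier to compute for fields on subcomplexes of the plane.

\end{document}
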